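# LINEAR SECTIONS AND THE LARGEST BETTI NUMBERS OF A HILBERT FUNCTION

Claude

*Autonomous unpublished manuscript*

Let $k$ be any field, let $R:=k[X_1,\dots,X_N]$ carry the standard grading, and let $I\subseteq R$ be a homogeneous ideal. Its Hilbert function is $H_I(d):=\dim_k I_d$. Its graded and total Betti numbers are
$$\beta_{q,j}(I):=\dim_k \operatorname{Tor}_q^R(I,k)_j,\qquad \beta_q(I):=\sum_j\beta_{q,j}(I),$$
so that $\beta_q(I)$ is the rank of the $q$-th module in a minimal free resolution of $I$.

Macaulay [M] showed that $H_I$ is also the Hilbert function of a lex-segment ideal. Bigatti [B] and Hulett [H] proved, in characteristic $0$, that no Betti number of $I$ exceeds the corresponding one of this ideal. Their argument deforms $I$ to a Borel-fixed ideal [Ga], applies the Eliahou–Kervaire resolution [E-K], and ends with a combinatorial comparison. Pardue [Pa] reached every characteristic by adding polarizations to the deformation. The short proof of Chardin, Gasharov and Peeva [C-G-P], which we describe from memory, also passes to a Borel-fixed ideal, and takes Green's restriction theorem [Gr] as an input.

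Here we prove the theorem for graded Betti numbers, in all characteristics at once, by working directly on the vector spaces $I_d$. We show that, among the spaces of forms of given degree and dimension, the lex-segment minimizes the rank of every Koszul differential. No initial ideals, Borel-fixed ideals, explicit resolutions of ideals or binomial expansions occur, and the theorems of Macaulay and Green are proved on the way. Beyond linear algebra we use two facts: the Koszul complex computes $\operatorname{Tor}^R(-,k)$, and finitely many non-empty Zariski open subsets of an affine space over an infinite field have a common point.

Section 1 contains the notation, one lemma on lex-segment sets and one on linear sections.

In Section 2 the two lemmas give Green's theorem (Theorem 2.1) through a telescoping sum.

In Section 3 we estimate the Koszul ranks and obtain the main result (Theorem 3.3).

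Section 4 records the value of the bounds and the amount by which an ideal falls short of them.

## 1. Some remarks on lex-segment sets and linear sections.

Extending $k$ changes neither Hilbert functions nor Betti numbers, so we assume throughout that $k$ is infinite.

**Notations.** For a monomial $T\ne1$, let $m(T)$ be the largest $i$ such that $X_i$ divides $T$, and put $m(1):=0$. For a set $\mathbf L$ of monomials of one degree, $\langle\mathbf L\rangle$ is its $k$-span, and
$$m_{\le i}(\mathbf L):=|\{T\in\mathbf L \mid m(T)\le i\}|,\qquad \mathbf{XL}:=\{X_jT\mid T\in\mathbf L,\ 1\le j\le N\}.$$

**Definition.** Write each monomial as a word $X_{j_1}\cdots X_{j_D}$ with $j_1\le\dots\le j_D$. For monomials of the same degree, $T>T'$ in the **lexicographic order** if the word of $T$ precedes that of $T'$ in dictionary order. A **lex-segment set** of degree $D$ consists of the $h$ greatest monomials of degree $D$, for some $h\ge0$.

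**Lemma 1.1.** *If $\mathbf L$ is a lex-segment set, then so is $\mathbf{XL}$, and $|\mathbf{XL}|=\sum_{i=1}^N m_{\le i}(\mathbf L)$.*

*Proof.* Let $\mathbf L$ have degree $D$. For a monomial $U$ of degree $D+1$, let $U^-$ be obtained by deleting its last letter. This is the greatest divisor of $U$ of degree $D$, so $U\in\mathbf{XL}$ if and only if $U^-\in\mathbf L$. Since $U_1\ge U_2$ implies $U_1^-\ge U_2^-$, the set $\mathbf{XL}$ is a lex-segment. Its elements with last letter $X_i$ are the $TX_i$ with $T\in\mathbf L$ and $m(T)\le i$. ∎

**Definition.** Let $V\subseteq R_D$ be a vector subspace. For a linear subspace $E\subseteq k^N$, let $V|_E$ be the space of restrictions to $E$ of the forms in $V$. For $0\le i\le N$ put
$$s_i(V):=\max\{\dim V|_E \mid \dim E\le i\}.$$
Thus $s_N(V)=\dim V$, and $s_0(V)=0$ if $D>0$. A tuple $(p_1,\dots,p_i)$ of vectors of $k^N$ is **good** for $V$ if its span attains this maximum. We say that $V$ is in **general position** if, for every $i$, the first $i$ standard basis vectors form a good tuple. Equivalently,
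$$s_i(V)=\dim\pi_i(V)\quad\text{for all } i,$$
where $\pi_i$ is the substitution $X_{i+1}=\dots=X_N=0$.

**Remark.** If $p_1,\dots,p_i$ span $E$, then $\dim V|_E$ is the rank of the map
$$V\longrightarrow k[t_1,\dots,t_i]_D,\qquad f\longmapsto f(t_1p_1+\dots+t_ip_i).$$
The entries of its matrix are polynomials in the coordinates of the $p$'s, so the good tuples form a non-empty Zariski open set. Intersecting these conditions, we find a basis $p_1,\dots,p_N$ of $k^N$ all of whose initial segments are good. Hence a linear change of coordinates puts $V$ in general position. Such a change does not affect the numbers $s_i(V)$.

**Lemma 1.2.** *Let $D>0$, let $V\subseteq R_D$ be in general position, and let $W:=\{f\in R_{D-1}\mid X_Nf\in V\}$. Then*
$$s_i(W)\le s_i(V)-s_{i-1}(V)\qquad\text{for } i=1,\dots,N.$$

*Proof.* Let $Z\subset k^N$ be the hyperplane $X_N=0$. On the affine space of tuples $(p_1,\dots,p_i)\in Z^{i-1}\times k^N$, consider three open conditions:

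a) $(p_1,\dots,p_{i-1})$ is good for $V$;

b) $(p_1,\dots,p_i)$ is good for $W$;

c) $p_i\notin Z$.

Each of them can be met. For a), take the first $i-1$ standard basis vectors. For b), note that every subspace of dimension at most $i$ is spanned by $i-1$ vectors of $Z$ and one further vector. For c) it is clear. So some tuple meets all three.

Let $E$ be its span, and let $E'\subseteq Z$ be the span of $p_1,\dots,p_{i-1}$. The restriction map $V|_E\to V|_{E'}$ is onto, and its image has dimension $s_{i-1}(V)$ by a). Its kernel contains $(X_NW)|_E$. By c), multiplication by $X_N$ is injective on polynomial functions on $E$, so this subspace has dimension $\dim W|_E$, which is $s_i(W)$ by b). Therefore
$$s_i(V)\ge\dim V|_E\ge s_{i-1}(V)+s_i(W).\qquad ∎$$

**Remark.** Lemma 1.1 is classical; see [B, Propositions 1.3 and 1.4]. The numbers $s_i(I_d)$ form the sectional matrix of Bigatti and Robbiano [B-R]. Lemma 1.2 adapts to sections of every dimension Green's device [Gr] of dividing by one linear form and restricting along another.

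## 2. Comparing lex-segment sets with spaces of forms.

**Theorem 2.1.** *Let $V\subseteq R_D$ be a subspace and let $\mathbf L$ be a lex-segment set of degree $D$ with $|\mathbf L|\le\dim V$. Then*
$$m_{\le i}(\mathbf L)\le s_i(V)\qquad\text{for } i=1,\dots,N.$$

*Proof.* We use induction on $N+D$. If $i=N$ or $D=0$, the claim is the hypothesis $|\mathbf L|\le\dim V$. This also covers $N=1$. So let $D>0$ and $1\le i<N$. Enlarging $\mathbf L$, we may assume $|\mathbf L|=\dim V$. We may also assume that $V$ is in general position.

Take $W$ as in Lemma 1.2, and let $\mathbf M$ be the lex-segment set of degree $D-1$ with $|\mathbf M|=\dim W$. Lemma 1.1, the inductive hypothesis in degree $D-1$ and Lemma 1.2 give, in this order,
$$|\mathbf{XM}|=\sum_{j=1}^N m_{\le j}(\mathbf M)\le\sum_{j=1}^N s_j(W)\le\sum_{j=1}^N\big(s_j(V)-s_{j-1}(V)\big)=\dim V=|\mathbf L|.$$
Both $\mathbf{XM}$ and $\mathbf L$ are lex-segment sets, so $\mathbf{XM}\subseteq\mathbf L$. In particular $\mathbf L$ contains the $|\mathbf M|$ monomials $X_NT$ with $T\in\mathbf M$.

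Let $\mathbf L_0$ consist of the monomials of $\mathbf L$ not divisible by $X_N$. It is a lex-segment set in $N-1$ indeterminates. Since $X_NW$ is the kernel of $\pi_{N-1}$ on $V$,
$$|\mathbf L_0|\le|\mathbf L|-|\mathbf M|=\dim V-\dim W=\dim\pi_{N-1}(V).$$
The inductive hypothesis in $N-1$ indeterminates now gives
$$m_{\le i}(\mathbf L)=m_{\le i}(\mathbf L_0)\le s_i(\pi_{N-1}(V))\le s_i(V).\qquad ∎$$

**Remark.** The statement is the iterated form of Green's theorem [Gr]. For spaces spanned by Borel normed sets it is [B, Theorem 2.1], and our last step is the same as there. The telescoping sum replaces the compression argument of [B] and the calculus of binomial expansions of [Gr].

## 3. Comparing lex-segment ideals with homogeneous ideals.

**Notations.** The Koszul complex of $X_1,\dots,X_N$ has an $R$-basis $e_\sigma$ indexed by the subsets $\sigma\subseteq\{1,\dots,N\}$. Its differential is
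$$\partial e_\sigma=\sum_{j\in\sigma}\pm X_j\,e_{\sigma\setminus\{j\}},$$
with the usual alternating signs. For a subspace $V\subseteq R_D$ put
$$K_q(V):=\bigoplus_{|\sigma|=q}Ve_\sigma,\qquad r_q(V):=\dim\partial K_q(V).$$
Thus $r_0(V)=0$ and $r_1(V)=\dim R_1V$. Under the identification $K_q(V)=V\otimes\bigwedge^qR_1$, the map $\partial$ commutes with linear changes of coordinates, so these do not affect $r_q(V)$.

**Proposition 3.1.** *Let $q\ge1$.*

i) *For every subspace $V\subseteq R_D$,*
$$r_q(V)\ge\sum_{i=1}^N\binom{i-1}{q-1}s_i(V).$$

ii) *For every lex-segment set $\mathbf L$,*
$$r_q(\langle\mathbf L\rangle)\le\sum_{i=1}^N\binom{i-1}{q-1}m_{\le i}(\mathbf L).$$

*Proof.* The coefficient $\binom{i-1}{q-1}$ counts the sets $\sigma$ with $|\sigma|=q$ and $\max\sigma=i$.

i) Put $V$ in general position. For each $i$ choose a subspace $V^{(i)}\subseteq V$ of dimension $s_i(V)$ on which $\pi_i$ is injective. It suffices to show that $\partial$ is injective on $\bigoplus_{|\sigma|=q}V^{(\max\sigma)}e_\sigma$.

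Let $z=\sum f_\sigma e_\sigma$ be a non-zero element of this space. Choose $\sigma$ with $f_\sigma\ne0$ and $i:=\max\sigma$ as small as possible, and put $\tau:=\sigma\setminus\{i\}$. The coefficient of $e_\tau$ in $\partial z$ is
$$\sum_{j\notin\tau}\pm X_j\,f_{\tau\cup\{j\}}.$$
The terms with $j<i$ vanish by the choice of $i$, and $\pi_i$ kills those with $j>i$. So $\pi_i$ maps this coefficient to $\pm X_i\,\pi_i(f_\sigma)\neq0$. Hence $\partial z\ne0$.

ii) It suffices to show that $\partial K_q(\langle\mathbf L\rangle)$ is spanned by the elements $\partial(Te_\sigma)$ with $T\in\mathbf L$, $|\sigma|=q$ and $m(T)\le\max\sigma$.

Suppose instead that $T\in\mathbf L$ has $j:=m(T)>\max\sigma$, and put $\rho:=\sigma\cup\{j\}$. Then
$$0=\partial\partial\Big(\frac T{X_j}\,e_\rho\Big)=\pm\,\partial(Te_\sigma)+\sum_{h\in\sigma}\pm\,\partial\Big(\frac{X_hT}{X_j}\,e_{\rho\setminus\{h\}}\Big).$$
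Each $X_hT/X_j$ is greater than $T$, so it lies in $\mathbf L$. Moreover $m(X_hT/X_j)\le j=\max(\rho\setminus\{h\})$. Thus $\partial(Te_\sigma)$ is a combination of elements of the required kind. ∎

**Corollary 3.2.** *Let $V\subseteq R_D$ be a subspace and let $\mathbf L$ be the lex-segment set of degree $D$ with $|\mathbf L|=\dim V$. Then $r_q(\langle\mathbf L\rangle)\le r_q(V)$ for all $q\ge0$.*

*Proof.* Both sides vanish for $q=0$. For $q\ge1$, Proposition 3.1 and Theorem 2.1 give
$$r_q(\langle\mathbf L\rangle)\le\sum_{i=1}^N\binom{i-1}{q-1}m_{\le i}(\mathbf L)\le\sum_{i=1}^N\binom{i-1}{q-1}s_i(V)\le r_q(V).\qquad ∎$$

**Theorem 3.3 (Macaulay, Bigatti, Hulett, Pardue).** *Let $I\subseteq R$ be a homogeneous ideal, and let $\mathbf L_d$ be the lex-segment set of degree $d$ with $H_I(d)$ elements. Then $I^{\mathbf L}:=\bigoplus_d\langle\mathbf L_d\rangle$ is an ideal, and*
$$\beta_{q,j}(I)\le\beta_{q,j}(I^{\mathbf L})\qquad\text{for all } q,j.$$
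*In particular $\beta_q(I)\le\beta_q(I^{\mathbf L})$ for all $q$.*

*Proof.* Corollary 3.2 with $q=1$ gives $|\mathbf{XL}_d|\le\dim R_1I_d\le|\mathbf L_{d+1}|$. By Lemma 1.1 it follows that $\mathbf{XL}_d\subseteq\mathbf L_{d+1}$, so $I^{\mathbf L}$ is an ideal.

The space $\operatorname{Tor}_q^R(I,k)_{q+d}$ is the homology of
$$K_{q+1}(I_{d-1})\xrightarrow{\ \partial\ }K_q(I_d)\xrightarrow{\ \partial\ }K_{q-1}(I_{d+1}),$$
where terms with a negative index are zero. Therefore
$$\beta_{q,q+d}(I)=\binom Nq H_I(d)-r_q(I_d)-r_{q+1}(I_{d-1}).\tag{$*$}$$
The same formula holds for $I^{\mathbf L}$. On passing from $I$ to $I^{\mathbf L}$, the first term is unchanged, and by Corollary 3.2 neither of the two ranks increases. ∎

**Remark.** The closest precedent for Proposition 3.1.i is the bound on Betti numbers by generic annihilator numbers. Conca, Herzog and Hibi [C-H-H] derive it from the long exact sequences of Koszul homology, and a graded version is in [M-S]. Part ii) is akin to the description of the Koszul cycles of stable ideals by Aramova and Herzog [A-H]. Koszul ranks are used through $(*)$ to compare Betti numbers also in [O], where the comparison with lex-plus-powers ideals follows a reduction to monomial ideals with a stability property.

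## 4. The value of the bounds.

**Corollary 4.1.** *With the notation of Theorem 3.3,*
$$\beta_{q,q+d}(I)\le\binom NqH_I(d)-\sum_{i=1}^N\left[\binom{i-1}{q-1}m_{\le i}(\mathbf L_d)+\binom{i-1}{q}m_{\le i}(\mathbf L_{d-1})\right],$$
*with equality for $I=I^{\mathbf L}$. Here $\binom{a}{-1}:=0$ and $\mathbf L_{-1}:=\emptyset$.*

*Proof.* Taking $V=\langle\mathbf L\rangle$ in the proof of Corollary 3.2 shows that Proposition 3.1.ii is an equality. Substitute it in $(*)$ for $I^{\mathbf L}$, and apply Theorem 3.3. ∎

**Remark.** The right-hand side depends only on $N$ and $H_I$. A closed expression for $m_{\le i}(\mathbf L_d)$ in terms of $H_I(d)$ is given in [B, Proposition 4.3].

**Corollary 4.2 (Peeva [Pe]).** *The Betti numbers of $I$ arise from those of $I^{\mathbf L}$ by consecutive cancellations. That is, there are integers $c_{q,j}\ge0$, with $c_{0,j}=0$, such that*
$$\beta_{q,j}(I^{\mathbf L})-\beta_{q,j}(I)=c_{q,j}+c_{q+1,j}.$$

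*Proof.* Put $c_{q,j}:=r_q(I_{j-q})-r_q(I^{\mathbf L}_{j-q})$, and use Corollary 3.2 and $(*)$. ∎
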